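\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathfrak n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}

\title{Anosov flag manifolds and nilpotent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Flag manifold, Anosov representation, stable norm}

\begin{abstract}
Let $\Gamma$ be the fundamental group of a closed orientable hyperbolic surface. T.~Barbot proved that a radial representation of $\Gamma$ into $\mathrm{PGL}(3,\R)$ is Anosov exactly when its twisting class has stable norm less than $1/2$, and that every Anosov representation, radial or not, acts freely and properly discontinuously on an explicit domain $\Omega$ of the flag variety. We give short proofs of both statements, starting from Labourie's definition and using no result of the theory of Anosov representations. Once flags are written as nilpotent matrices of rank one, properness comes from the Cauchy--Schwarz inequality for the trace form. The same argument shows that the quotient of $\Omega$ is compact.
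\end{abstract}

\maketitle

\section{Introduction}

A nilpotent endomorphism of $\R^3$ of rank one determines a flag, formed by its image and its kernel. Every flag arises in this way, and the action of $G=\mathrm{PGL}(3,\R)$ on the flag variety $X$ becomes conjugation of matrices.

Let $\Gamma$ be the fundamental group of a closed orientable surface of genus at least $2$. In \cite{Bar}, T.~Barbot studied the representations $\rho:\Gamma\to G$ which are $(G,Y)$-Anosov in the sense of F.~Labourie \cite{Lab}, where $Y$ is the space of frames. Such a representation preserves a curve $L$ in the projective plane and a curve $L^\ast$ in the dual plane. His paper rests on two results:

\smallskip
-- A radial representation, i.e., one which fixes a point and is built from a Fuchsian representation and a class $u\in H^1(\Gamma,\R)$ as in \S~\ref{radial}, is $(G,Y)$-Anosov if and only if the stable norm of $u$ is less than $1/2$ (Theorem 4.2, Lemma 4.5 and Remark 4.7 of \cite{Bar}). This covers the representations coming from the block embedding of $\mathrm{SL}(2,\R)$, and their hyperbolic deformations introduced in \cite{Bar01}.

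-- For every $(G,Y)$-Anosov representation, $\Gamma$ acts freely and properly discontinuously on the set $\Omega$ of flags whose point is not in $L$ and whose line is not in $L^\ast$ (Theorem 5.1 of \cite{Bar}).
\smallskip

We reprove both (Theorems~\ref{criterion} and~\ref{proper}). The argument for the second one runs as follows. The Anosov condition says that the matrices which are strictly upper triangular in the frame attached to a geodesic are contracted along this geodesic. The matrix $N$ of a flag of $\Omega$ is never upper triangular in such a frame, so $\tr(NA)\neq0$ for some contracted matrix $A$. As $\tr(NA)$ does not change along the geodesic, $N$ is expanded. Since this happens along every geodesic ray, the norm of $\rho(\gamma)N\rho(\gamma)^{-1}$ tends to infinity with $\gamma$, and properness follows.

Let us compare with earlier proofs. The one in \cite{Bar} establishes incidence properties of $L$ and $L^\ast$, and then analyzes the limits of divergent sequences in $\rho(\Gamma)$; reducible representations need a separate treatment. O.~Guichard and A.~Wienhard \cite{GW}, then M.~Kapovich, B.~Leeb and J.~Porti \cite{KLP}, extended the theorem to semisimple Lie groups (see also \cite{CS}). In their approach, properness is quickly deduced from a convergence property: every divergent sequence in $\rho(\Gamma)$ has a subsequence contracting to a limit flag all the flags transverse to some limit flag. This property has first to be extracted from the definition, through the boundary map and estimates on singular values. Compactness of the quotient takes a further argument, homological in \cite{GW} and based on expansion in \cite{KLP}.

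The closest work is that of C.~Davalo and J.~M.~Riestenberg \cite{DR}. They characterize domains such as $\Omega$ by the property that the Busemann function of a flag is bounded below, and then proper, on an orbit in the symmetric space (\cite[Proposition 4.8]{DR}), and they obtain Dirichlet fundamental domains. They also consider the nilpotent cone of the adjoint representation. The logarithm of the norm of $N$ is a Busemann function, so the alternative in Proposition~\ref{growth} and the fundamental set of \S~\ref{properness} are in substance theirs. They start from the characterization of Anosov subgroups by Cartan projections, and work in a Finsler compactification of the symmetric space. Our contribution is to get the alternative in a few lines from the definition, by duality. No boundary map, no Cartan decomposition in $G$ and no distinction between reducible and irreducible representations is needed.

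As for the first result, its proof in \cite{Bar} uses the approximation of geodesics by closed ones and, twice, the structural stability of Anosov representations. M.~Lahn \cite{Lahn} generalized it, relying on the theorem of F.~Kassel and R.~Potrie \cite{KP} that the Anosov property can be read on eigenvalues; a related criterion appears in \cite{BF}. Here we construct the invariant frame directly, for all radial representations at once. Two ingredients of this proof are borrowed. Correcting a section by pushing it along the flow is the classical invariant section argument \cite{HPS}, and the use of elements of $\ker u$ for the converse is Barbot's idea.

We do not revisit the study of $\Omega$, of its quotient and of the tautological foliations which follows these two results in \cite{Bar}. The topology of the quotient was recently determined in \cite{BCP}.

\section{Definitions}

\subsection{Flags and frames}
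Let $V=\R^3$, with basis $(e_1,e_2,e_3)$, and $G=\mathrm{PGL}(V)$.

\smallskip
-- A \emph{flag} is a pair $(p,d)$ of subspaces $p\subset d$ of $V$, of dimensions $1$ and $2$. Up to a scalar, there is exactly one $N\in\End(V)$ with image $p$ and kernel $d$. It satisfies $N^2=0$, and we write $(p,d)=[N]$. Thus the flag variety $X$ is a compact subset of $P(\End(V))$, and $g[N]=[gNg^{-1}]$.

-- A \emph{frame} is a triple $y=(D_1,D_2,D_3)$ of lines whose sum is $V$. The space $Y$ of frames has two projections onto $X$:
\[ \pi_+(y)=(D_1,D_1\oplus D_2),\qquad \pi_-(y)=(D_3,D_3\oplus D_2). \]

-- A basis $(v_1,v_2,v_3)$ is \emph{adapted} to $y$ if $v_i\in D_i$. We denote by $\n^+(y)$ and $\n^-(y)$ the spaces of endomorphisms which are strictly upper triangular, respectively strictly lower triangular, in an adapted basis.
\smallskip

The group $\exp\n^\pm(y)$ acts simply transitively on the fiber of $\pi_\pm$ through $y$. This identifies, $G$-equivariantly, the tangent space $E^\pm_y$ of that fiber with $\n^\pm(y)$.

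\begin{lem}\label{linear}
For a flag $[N]=(p,d)$ and a frame $y=(D_1,D_2,D_3)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $p=D_1$ or $d=D_1\oplus D_2$;
\item[(ii)] $N\in\n^+(y)$;
\item[(iii)] $\tr(NA)=0$ for every $A\in\n^+(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Use an adapted basis. Condition (iii) says that $N$ is upper triangular, which is equivalent to (ii) because $N$ is nilpotent. Condition (i) says that $N$ vanishes outside its first row or outside its last column, so it implies (iii). Finally, under (ii) we have $N_{12}N_{23}=(N^2)_{13}=0$, which gives (i).
\end{proof}

\subsection{The geodesic flow and equivariant norms}
We regard $\Gamma$ as a discrete, cocompact, torsion-free subgroup of $H=\mathrm{SL}(2,\R)$, and we fix a compact set $K\subset H$ with $\Gamma K=H$. The geodesic flow, up to a double covering and a factor $2$ in time, is the flow on $\Gamma\backslash H$ given by right multiplication by $a^t=\mathrm{diag}(e^t,e^{-t})$. Let $\|g\|$ be the operator norm of $g\in H$. Every $g\in H$ can be written $ka^tk'$ with $k,k'\in\SO(2)$ and $e^t=\|g\|=\|g^{-1}\|\geq 1$.

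Let $\rho:\Gamma\to G$ be a representation. Since $G\simeq\mathrm{SL}(V)$, it lifts to $\mathrm{GL}(V)$; we fix any lift, still denoted by $\rho$. For $A\in\End(V)$, we put $\gamma\cdot A=\rho(\gamma)A\rho(\gamma)^{-1}$.

Choose a Euclidean metric on the flat vector bundle defined by $\rho$ over the surface $\Gamma\backslash H/\SO(2)$. This is a continuous family $(|\cdot|_h)_{h\in H}$ of Euclidean norms on $V$ such that $|\rho(\gamma)v|_{\gamma hk}=|v|_h$ for $\gamma\in\Gamma$ and $k\in\SO(2)$. The associated Hilbert--Schmidt norms on $\End(V)$ satisfy
\begin{equation}\label{norms}
|\gamma\cdot A|_{\gamma hk}=|A|_h,\qquad |\tr(AB)|\leq|A|_h\,|B|_h .
\end{equation}
We omit the index $h$ when it is the identity.

\subsection{Anosov representations}

\begin{defin}[\cite{Lab}, {\cite[\S~2.5]{Bar}}]\label{defanosov}
The representation $\rho$ is $(G,Y)$-Anosov if there are a continuous map $f:H\to Y$ and constants $b,\kappa>0$ such that
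\begin{equation}\label{equiv}
f(\gamma ha^t)=\rho(\gamma)f(h)\qquad(\gamma\in\Gamma,\ h\in H,\ t\in\R),
\end{equation}
\begin{equation}\label{contract}
|A|_{ha^{\pm t}}\leq b\,e^{-\kappa t}|A|_h\qquad(h\in H,\ A\in\n^\pm(f(h)),\ t\geq0).
\end{equation}
\end{defin}

This is the original definition, written on $H$. Indeed, \eqref{equiv} describes a flow-invariant section of the flat $Y$-bundle over $\Gamma\backslash H$. The flow $(h,y)\mapsto(ha^t,y)$ is the identity on the second factor, so \eqref{contract} is the contraction of $E^+$ in the future and of $E^-$ in the past along this section. The choice of norms affects only $b$, because $\Gamma\backslash H$ is compact.

We write $f(h)=(D_1(h),D_2(h),D_3(h))$ and $\n^\pm(h)=\n^\pm(f(h))$.

\begin{defin}
Let $L=\{D_1(h):h\in H\}$ and $L^\ast=\{D_1(h)\oplus D_2(h):h\in H\}$. The domain of $\rho$ is the $\Gamma$-invariant set
\[ \Omega=\{(p,d)\in X:\ p\notin L,\ d\notin L^\ast\}. \]
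\end{defin}

\section{A general property of $(G,Y)$-Anosov representations}\label{general}

Let $\rho$ be $(G,Y)$-Anosov. For $N\in\End(V)$, put
\[ m(N)=\min_{k\in\SO(2)}\ \max\{\,|\tr(NA)|:\ A\in\n^+(k),\ |A|=1\,\}. \]
The maximum depends continuously on $(N,k)$. Hence the minimum is attained, and $m$ is continuous.

\begin{prop}\label{growth}
Let $[N]$ be a flag. For every $\gamma\in\Gamma$,
\begin{equation}\label{key}
b\,|\gamma\cdot N|\geq m(N)\,\|\gamma\|^\kappa .
\end{equation}
If $[N]\in\Omega$, then $m(N)>0$. If $[N]\notin\Omega$, then $\inf_{\gamma\in\Gamma}|\gamma\cdot N|=0$.
\end{prop}

\begin{proof}
Write $\gamma^{-1}=ka^tk'$ with $e^t=\|\gamma\|$. By \eqref{norms}, $|\gamma\cdot N|=|N|_{ka^t}$. Choose $A\in\n^+(k)$ with $|A|_k=|A|=1$ and $|\tr(NA)|\geq m(N)$. Then
\[ m(N)\leq|N|_{ka^t}\,|A|_{ka^t}\leq|\gamma\cdot N|\;b\,e^{-\kappa t}, \]
which is \eqref{key}.

If $[N]\in\Omega$, Lemma~\ref{linear} shows that the maximum defining $m(N)$ is positive for each $k$, so $m(N)>0$.

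If $[N]\notin\Omega$, the same lemma gives $h\in H$ with $N\in\n^+(h)$. Choose $\gamma_n\in\Gamma$ such that $h_n=\gamma_nha^n$ lies in $K$. Then $|\gamma_n\cdot N|_{h_n}=|N|_{ha^n}$ tends to $0$ by \eqref{contract}. So does $|\gamma_n\cdot N|$, since $K$ is compact.
\end{proof}

\begin{cor}\label{open}
We have $\Omega=\{[N]\in X:m(N)>0\}$. In particular, $\Omega$ is open.\qed
\end{cor}

The reader interested only in properness can go directly to \S~\ref{properness}.

\section{Radial deformations}\label{radial}

\subsection{The stable norm criterion}
Let $u:\Gamma\to\R$ be a morphism, and let $q:V\to\R^2$ be the projection $(x_1,x_2,x_3)\mapsto(x_1,x_3)$. A representation is \emph{radial}, with class $u$, if it has a lift to $\mathrm{GL}(V)$ such that
\begin{equation}\label{rad}
q\circ\rho(\gamma)=\gamma\circ q,\qquad\rho(\gamma)e_2=e^{-u(\gamma)}e_2\qquad(\gamma\in\Gamma).
\end{equation}
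We use this lift throughout the section. These are the matrices of \cite[\S~4.2]{Bar} multiplied by $e^{-u(\gamma)/3}$; as there, $\Gamma$ is embedded in $H$ by the Fuchsian part of $\rho$. Barbot's linear deformations are the radial representations which preserve the plane $\R e_1\oplus\R e_3$, and his canonical representations are those for which moreover $u=0$.

Let $r(\gamma)$ be the spectral radius of $\gamma\in\Gamma$. The stable norm on $H_1(\Gamma,\R)$ takes on an integral class $c$ the value $\lim_n\frac1n\inf\{2\log r(\gamma):[\gamma]=nc\}$, and $|u|_s$ denotes the dual norm. We only need the formula
\begin{equation}\label{stable}
2|u|_s=\theta,\qquad\text{where }\ \theta=\sup_{\gamma\neq1}\frac{|u(\gamma)|}{\log r(\gamma)}.
\end{equation}
To check it, note that the norm of $[\gamma]$ is at most $2\log r(\gamma)$, since $r(\gamma^n)=r(\gamma)^n$. Hence $\theta\leq2|u|_s$. Conversely, $[\gamma]=nc$ implies $|u(c)|\leq\frac\theta n\log r(\gamma)$. So $|u(c)|$ is at most $\theta/2$ times the norm of $c$ for integral classes, and then for all classes by homogeneity and density.

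\begin{thm}[Barbot]\label{criterion}
A radial representation with class $u$ is $(G,Y)$-Anosov if and only if $|u|_s<1/2$.
\end{thm}

For the proof, we restate \eqref{contract} in terms of vectors. The letter $C$ denotes positive constants independent of $h$ and $t$, and $\asymp$ means equality up to a factor lying between two such constants.

\begin{lem}\label{ratio}
Let $f:H\to Y$ be a continuous map satisfying \eqref{equiv}, and let $\kappa>0$. Then \eqref{contract} holds for some $b$ if and only if, for some $C$, every $h\in H$ and every basis $(v_1,v_2,v_3)$ adapted to $f(h)$ satisfy
\begin{equation}\label{dom}
\frac{|v_i|_{ha^t}}{|v_j|_{ha^t}}\leq Ce^{-\kappa t}\,\frac{|v_i|_h}{|v_j|_h}\qquad(i<j,\ t\geq0).
\end{equation}
\end{lem}

\begin{proof}
If $A$ has entries $A_{ij}$ in this basis, the sum $\sum_{i,j}|A_{ij}|\,|v_i|_h/|v_j|_h$ does not depend on the choice of the adapted basis. It defines a continuous $\Gamma$-equivariant family of norms on $\End(V)$, so it is $\asymp|A|_h$ by cocompactness. For these norms, the condition on $\n^+(h)$ is \eqref{dom} at $h$, and the condition on $\n^-(h)$ is \eqref{dom} at $ha^{-t}$.
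\end{proof}

\subsection{Construction of the frame}
Assume $\theta<1$. We prove that $\rho$ is $(G,Y)$-Anosov.

\smallskip
\emph{Fact 1: For all $h\in H$ and $t\in\R$, we have $|e_2|_{ha^t}\leq Ce^{\theta|t|}|e_2|_h$.}

The ratio of the two norms is a $\Gamma$-invariant function of $h$, so we may assume $h\in K$. Write $ha^t=\gamma h'$ with $\gamma\in\Gamma$ and $h'\in K$. Then $r(\gamma)\leq\|\gamma\|\leq Ce^{|t|}$, and
\[ |e_2|_{ha^t}=e^{u(\gamma)}|e_2|_{h'}\leq r(\gamma)^\theta|e_2|_{h'}\leq Ce^{\theta|t|}|e_2|_h . \]

\emph{Fact 2: There is a continuous map $v:H\to V$ such that $q(v(h))$ is the first column of $h$, and $v(\gamma ha^t)=e^t\rho(\gamma)v(h)$.}

Let $s_0(h)$ be the vector orthogonal to $e_2$ for $|\cdot|_h$ which $q$ maps to the first column of $h$. Put $s_t(h)=e^{-t}s_0(ha^t)$. Then $s_t(\gamma h)=\rho(\gamma)s_t(h)$, and $q(s_t(h))$ is again the first column of $h$. For $\tau\in[0,1]$, the vector $\delta_\tau(h)=s_\tau(h)-s_0(h)$ is therefore a multiple of $e_2$, and $|\delta_\tau(h)|_h\leq C$ by cocompactness. Fact 1, applied at $ha^t$ with time $-t$, gives
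\[ |s_{t+\tau}(h)-s_t(h)|_h=e^{-t}|\delta_\tau(ha^t)|_h\leq Ce^{-(1-\theta)t}\qquad(t\geq0). \]
Summing a geometric series, we see that $s_t$ converges locally uniformly as $t\to+\infty$. The limit $v$ is the required map, since $s_t(ha^\sigma)=e^\sigma s_{t+\sigma}(h)$ for every real $\sigma$.

\smallskip
\emph{Conclusion.} Let $R\in\SO(2)$ be the rotation of angle $\pi/2$, so that $a^tR=Ra^{-t}$. Put
\[ v_1(h)=v(h),\qquad v_2(h)=e_2,\qquad v_3(h)=v(hR). \]
These vectors form a basis, because $q$ maps $v_1(h)$ and $v_3(h)$ to the two columns of $h$. We have $v_3(\gamma ha^t)=e^{-t}\rho(\gamma)v_3(h)$, so the frame $f(h)$ that they span satisfies \eqref{equiv}. The functions $|v_1(h)|_h$ and $|v_3(h)|_h$ are positive, continuous and $\Gamma$-invariant, hence $\asymp1$. It follows that
\[ |v_1(h)|_{ha^t}\asymp e^{-t}|v_1(h)|_h,\qquad|v_3(h)|_{ha^t}\asymp e^t|v_3(h)|_h . \]
By Fact 1, for $t\geq0$ the ratio $|e_2|_{ha^t}/|e_2|_h$ lies between $C^{-1}e^{-\theta t}$ and $Ce^{\theta t}$. Thus \eqref{dom} holds with $\kappa=1-\theta$.\qed

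\subsection{The converse}
Assume that the radial representation $\rho$ is $(G,Y)$-Anosov. We prove that $|u(\gamma)|\leq(1-\kappa)\log r(\gamma)$ for every $\gamma\neq1$. By \eqref{stable}, this will complete the proof of Theorem~\ref{criterion}.

Replacing $\gamma$ by its square, we may assume $\tr\gamma>2$. Then $\gamma h=ha^t$ for some $h\in H$, with $t=\log r(\gamma)>0$; we say that $h$ is \emph{on the axis} of $\gamma$. By \eqref{equiv}, each $D_i(h)$ is an eigenline of $\rho(\gamma)$, say with eigenvalue $\lambda_i$. For $v_i\in D_i(h)$ we have $|v_i|_{ha^{nt}}=|\lambda_i|^{-n}|v_i|_h$. Letting $n\to+\infty$ in \eqref{dom}, we get
\begin{equation}\label{gaps}
|\lambda_1/\lambda_2|\geq e^{\kappa t},\qquad|\lambda_2/\lambda_3|\geq e^{\kappa t}.
\end{equation}
By \eqref{rad}, the three eigenvalues are $e^t$, $e^{-u(\gamma)}$ and $e^{-t}$, in some order. It is enough to prove that $D_2(h)=\R e_2$: then $\lambda_2=e^{-u(\gamma)}$, and \eqref{gaps} reads $|u(\gamma)|\leq(1-\kappa)t$.

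If $u(\gamma)=0$, the equality $D_2(h)=\R e_2$ follows from \eqref{gaps}. In general, since $\Gamma$ is non-elementary, some $\beta\in\Gamma$ preserves neither eigenline of $\gamma$ in $\R^2$. The off-diagonal entries $x$, $x'$ of $h^{-1}\beta h$ are then nonzero. The elements
\[ \gamma_n=(\gamma^n\beta\gamma^{-2n}\beta^{-1}\gamma^n)^2 \]
lie in $\ker u$. Since $e^{-nt}a^{nt}\to\mathrm{diag}(1,0)$ and $e^{-2nt}a^{-2nt}\to\mathrm{diag}(0,1)$, we have
\[ e^{-8nt}\,h^{-1}\gamma_nh\longrightarrow\mathrm{diag}\big((xx')^2,\,0\big). \]
So $\tr\gamma_n\to+\infty$, and the attracting and repelling eigenlines of $\gamma_n$ converge to those of $\gamma$. We can therefore choose $h_n$ on the axis of $\gamma_n$ with $h_n\to h$. As $D_2(h_n)=\R e_2$, continuity gives $D_2(h)=\R e_2$.\qed

\section{Properness and cocompactness of the action on $\Omega$}\label{properness}

\begin{thm}\label{proper}
Let $\rho:\Gamma\to G$ be any $(G,Y)$-Anosov representation. Then $\Gamma$ acts freely and properly discontinuously on the open set $\Omega$, and the quotient is compact.
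\end{thm}

The first assertion is due to Barbot \cite{Bar}, the second to Guichard and Wienhard \cite{GW}.

\begin{proof}
Let $Q\subset\Omega$ be compact. The function $m(N)/|N|$ is continuous and positive on $\Omega$, so it is at least $b\varepsilon$ on $Q$, for some $\varepsilon>0$. Suppose that $[N]$ and $[\gamma\cdot N]$ both lie in $Q$. Applying \eqref{key} to $(\gamma,N)$ and to $(\gamma^{-1},\gamma\cdot N)$, we get
\[ |\gamma\cdot N|\geq\varepsilon\|\gamma\|^\kappa|N|,\qquad|N|\geq\varepsilon\|\gamma\|^\kappa|\gamma\cdot N|. \]
Hence $\|\gamma\|^\kappa\leq1/\varepsilon$. Since $\Gamma$ is discrete in $H$, only finitely many $\gamma$ satisfy this bound: the action is properly discontinuous. Stabilizers are then finite, and so trivial, because $\Gamma$ is torsion-free.

Now consider
\[ F=\{[N]\in X:\ |\gamma\cdot N|\geq|N|\ \text{ for all }\gamma\in\Gamma\}. \]
This set is closed in $X$, hence compact. By the last assertion of Proposition~\ref{growth}, it is contained in $\Omega$. For $[N]\in\Omega$, inequality \eqref{key} shows that $\gamma\mapsto|\gamma\cdot N|$ attains its minimum at some $\gamma_0$, and then $[\gamma_0\cdot N]\in F$. Thus $F$ maps onto the quotient, which is compact.
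\end{proof}

Theorems~\ref{criterion} and~\ref{proper} together attach a closed flag manifold $\rho(\Gamma)\backslash\Omega$ to every radial representation with $|u|_s<1/2$.

\begin{rem}
In \S~\ref{general} and \S~\ref{properness}, the dimension of $V$ and the rank of $N$ serve only to express $\Omega$ in terms of $L$ and $L^\ast$, through condition (i) of Lemma~\ref{linear}. Conditions (ii) and (iii) are equivalent for any nilpotent matrix. Hence, for a representation of $\Gamma$ into $\mathrm{SL}(n,\R)$ satisfying Definition~\ref{defanosov} with frames of $n$ lines, the same proof gives a free, properly discontinuous and cocompact action on the set of classes $[N]$ of nilpotent matrices lying in none of the spaces $\n^+(h)$.
\end{rem}

\end{document}
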